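\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tcolorbox,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fh}{\mathfrak h}
\newcommand{\pt}{\mathsf{pt}}

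\title{Maximal subbundles and parabolic reductions\\ on curves with planar singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holla counted the maximal subbundles of a general vector bundle on a smooth curve, and Debnath showed that the number is unchanged on an integral curve with one ADE singularity. We allow all planar singularities, replace the Grassmannian by an arbitrary flag variety $G/P$, and determine exactly when the count survives. If $G/P$ is Hermitian symmetric, a general $G$-bundle on any connected reduced curve with planar singularities has as many critical reductions as on a smooth curve. This covers subbundles of every rank, Lagrangian and maximal isotropic subbundles, isotropic lines, and two exceptional cases. For every other flag variety of a simple group, starting with complete flags in rank three, a nonzero count drops on every integral locally planar curve with a point of sufficiently large multiplicity.
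\end{abstract}

\tableofcontents

\section{Introduction}

Fix a connected reductive complex group $G$ and a parabolic subgroup $P\ne G$, and put $X=G/P$ and $n=\dim X$. By a \emph{curve} we mean a connected reduced projective complex curve $C$. Its arithmetic genus is denoted by $g$.

\begin{definition}
A \emph{reduction} of a $G$-bundle $E$ on $C$ is a section $\sigma$ of $E/P\to C$. Let $T_\sigma$ be the pullback of the vertical tangent bundle, and put $D(\sigma)=\chi(T_\sigma)$. We call $\sigma$ \emph{critical} if $D(\sigma)=0$, and \emph{regular} if $H^0(T_\sigma)=H^1(T_\sigma)=0$.
\end{definition}

For $G=\mathrm{GL}_r$ and $X=\mathrm{Gr}(k,r)$, a reduction is a subbundle $F\subset E$ of rank $k$. If $E$ and $F$ have degrees $d$ and $e$, then $D(\sigma)$ equals
\[
 D_e=kd-re-k(r-k)(g-1),
\]
and the critical reductions of a general bundle, when there are any, are its maximal subbundles. Other choices of $X$ give isotropic subbundles or flags of subbundles.

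\begin{tcolorbox}
\textbf{Question.} For which $X$ does a general bundle on a curve with planar singularities have as many critical reductions as a general bundle on a smooth curve of the same genus?
\end{tcolorbox}

Here \emph{general} means lying in a suitable dense open substack of $\Bun_G(C)$. We compare bundles of the same \emph{type} $\tau\in\pi_1(G)$, defined as the sum of the topological types on the components of the normalization. For vector bundles, $\tau$ is the total degree.

\subsection*{Smooth curves}
On a smooth curve the number of critical reductions of a general bundle depends only on $G$, $P$, $\tau$ and $g$; the argument is recalled in Corollary~\ref{cor:count}. We write $m(\tau,g)$ for it. For line subbundles in rank two, with $d\equiv g-1 \pmod 2$, it is Segre's number $2^g$ \cite{Seg89}. For Grassmannians it is the Vafa--Intriligator number $m(r,d,k,g)$ found by Holla \cite[Theorem~4.2]{Hol04}. Cheong, Choe and Hitching obtained the corresponding formula for Lagrangian subbundles \cite{CCH}.

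\subsection*{Singular curves}
Bhosle studied maximal subsheaves on irreducible nodal curves \cite{Bho06}. Debnath proved that Holla's count remains valid on an integral curve with a single ADE singularity and, in rank two, on an integral locally planar curve \cite[Theorems~1--3]{Deb26}. The same paper observes that a theorem of Rego \cite{Reg82} would supply its boundary estimate on all integral locally planar curves. These arguments rest on moduli of torsion-free sheaves, and so concern only Grassmannians.

\subsection*{Results}
Write $X$ as a product of flag varieties of simple groups. It is \emph{Hermitian symmetric} if each factor is isomorphic to a Grassmannian, a quadric, a Lagrangian Grassmannian, a spinor variety, $E_6/P_1$ or $E_7/P_7$.

\begin{introthm}\label{thm:count}
Let $X$ be Hermitian symmetric and let $C$ be a locally planar curve, possibly reducible. A general $G$-bundle of type $\tau$ on $C$ has no reduction with $D<0$, and has exactly $m(\tau,g)$ critical reductions. All of them are regular.
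\end{introthm}

For vector bundles the proof also controls subsheaves. The next statement contains the three main theorems of \cite{Deb26}.

\begin{introthm}\label{thm:quot}
Let $C$ be locally planar with $g\ge2$, and suppose that $D_{e_*}=0$ for an integer $e_*$. Let $E$ be a general vector bundle of rank $r$ and degree $d$. Every subsheaf $F\subset E$ of rank $k$ on each component has degree at most $e_*$. Exactly $m(r,d,k,g)$ of them have degree $e_*$, and these are subbundles with
\[
 \Hom(F,E/F)=\Ext^1(F,E/F)=0.
\]
If $C$ is integral, they form the whole Quot scheme, which is therefore finite and reduced, and $E$, $F$ and $E/F$ are stable.
\end{introthm}

One might expect Theorem~\ref{thm:count} to hold for every flag variety. It fails for all the remaining ones.

\begin{introthm}\label{thm:drop}
Let $G$ be simple and suppose that $X$ is not Hermitian symmetric. There is an integer $\mu=\mu(G,P)$ with the following property. If $C$ is an integral locally planar curve with a point of multiplicity at least $\mu$, and $m(\tau,g)>0$, then a general $G$-bundle of type $\tau$ on $C$ has strictly fewer than $m(\tau,g)$ critical reductions.
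\end{introthm}

\begin{introcor}\label{cor:iff}
For any reductive $G$, the count of critical reductions equals $m(\tau,g)$ for all types and all integral locally planar curves if and only if $X$ is Hermitian symmetric.
\end{introcor}

In rank three, for example, planar singularities never change the number of maximal subbundles of rank one or two, but they can change the number of critical flags $F_1\subset F_2\subset E$. We do not determine the best $\mu$. In particular, we leave open whether ADE singularities preserve the count for every $X$. Planarity cannot be omitted from Theorem~\ref{thm:count} (Remark~\ref{rem:axes}).

\section{Strategy of the proof}

As in \cite{Deb26}, we compare $C$ with a smoothing. The count is preserved as soon as every critical reduction on the generic fibre extends over $C$ (Section~\ref{sec:transport}). A reduction that does not extend leaves a curve in $X$, a \emph{bubble}, over some point $x\in C$.

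\medskip\noindent
\emph{Hermitian symmetric spaces} (Sections~\ref{sec:local} and~\ref{sec:hermitian}). The big cell of $X$ is a vector group. Through the Serre construction, the limiting reduction near a planar point therefore determines a framed principal bundle on $\PP^2$, whose second Chern class is bounded by the degree of the bubble. The bundles so obtained form isotropic families in a symplectic moduli space. This bounds their dimension well enough to exclude bubbles for a general $E$.

\medskip\noindent
\emph{The other flag varieties} (Sections~\ref{sec:rational}--\ref{sec:drop}). At an ordinary $p$-fold point a bubble can be a map from a smooth plane curve of degree $p$. It absorbs part of the count if it passes through $p$ general points of $X$ and has small anticanonical degree compared with $n\binom p2$. We construct such maps from a grid of rational curves. The hypothesis on $X$ enters only once: its point class has infinite order in quantum cohomology, even up to scalars.

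\begin{remark}[Earlier ideas]
Bounding a boundary by a punctual moduli space on an ambient surface is Rego's idea \cite{Reg82}. Proposition~\ref{prop:isotropic} is a form of the estimate of Braverman, Finkelberg and Nakajima for attracting sets in Uhlenbeck spaces \cite[Corollary~A.9.2]{BFN16}, where its relation to isotropy also appears. We give a direct proof of the version we need.
\end{remark}

\section{Common setup}\label{sec:setup}

\textbf{Conventions.} Let $\nu:Y\to C$ be the normalization, and let $\delta=\sum_x\delta_x$ be the length of $\nu_*\cO_Y/\cO_C$. The conductor defines finite subschemes $Z\subset C$ and $\widetilde Z\subset Y$. The variety $X(\widetilde Z)$ of morphisms $\widetilde Z\to X$, which we call \emph{jets}, is homogeneous under the connected group $G(\widetilde Z)$.

The \emph{class} of a reduction is the type $\gamma\in\pi_1(P)$ of its $P$-bundle. Classes are locally constant in families. There is an exact sequence
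\[
 0\to H_2(X,\mathbb Z)\to\pi_1(P)\to\pi_1(G)\to0,
\]
and $\deg T_\sigma=c_1(\gamma)$ for a linear form $c_1$ extending the anticanonical degree.

We use the following standard facts. For a flat family of curves, $\Bun_G$ and $\Bun_P$ are algebraic stacks, smooth over the base. On a smooth curve their irreducible components are indexed by $\pi_1(G)$ and $\pi_1(P)$ \cite{Hof10}. Finally, the deformation space of a locally planar curve maps smoothly onto the product of the deformation spaces of its singularities. In particular such a curve is smoothable.

\begin{lemma}\label{lem:general}
\begin{enumerate}
\item[(a)] For a family of pairs $(C_s,E_s)$ over a variety $S$, the reductions with $D\le0$ form a separated $S$-scheme of finite type, which is \'etale at the regular ones. Hence the number of regular reductions is lower semicontinuous.
\item[(b)] On any curve, a general bundle has no reduction with $D<0$ and finitely many critical reductions, all regular.
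\end{enumerate}
\end{lemma}
\begin{proof}
The relative anticanonical bundle of $E/P$ is relatively ample, so an upper bound on $D$ leaves finitely many Hilbert polynomials for the image of a section. The tangent and obstruction spaces are $H^0(T_\sigma)$ and $H^1(T_\sigma)$. This gives (a).

By generic smoothness, the part of $\Bun_P(C)$ where $D\le0$ is smooth over a dense open substack of $\Bun_G(C)$. Its relative dimension at $\sigma$ is $D(\sigma)$, so $h^0(T_\sigma)=D(\sigma)$ there. This gives (b).
\end{proof}

Write the adjoint group of $G$ as a product $\prod G_i$ of simple groups. The map $\Bun_G\to\prod\Bun_{G_i}$ is smooth. By (b), a critical reduction of a general bundle is thus a tuple of critical reductions of general $G_i$-bundles. Consequently \emph{the count for $X$ is the product of the counts for its factors}, on every curve.

Let $\mathfrak B$ be the stack of $G$-bundles on $C$ trivialized on $Z$. By patching along the conductor \cite{Fer03}, it is also the stack of $G$-bundles on $Y$ trivialized on $\widetilde Z$. It is therefore a $G(Z)$-torsor over $\Bun_G(C)$ and a $G(\widetilde Z)$-torsor over $\Bun_G(Y)$.

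\begin{lemma}[General position of jets]\label{lem:jets}
Let $j$ be an integer and let $W\subset X(\widetilde Z)$ be closed of codimension greater than $j$. For a general point $E$ of $\mathfrak B$, no reduction $\tilde\sigma$ of $\nu^*E$ with $\chi(T_{\tilde\sigma})\le j$ has its jet in $W$.
\end{lemma}
\begin{proof}
The stack of pairs $(E,\tilde\sigma)$ with $\chi(T_{\tilde\sigma})\le j$ is of finite type over $\mathfrak B$. It is a $G(\widetilde Z)$-torsor over a union of components of $\Bun_P(Y)$, so its dimension is at most $\dim\mathfrak B+j$. Its map to the homogeneous space $X(\widetilde Z)$ is equivariant. Hence the preimage of $W$ has dimension less than $\dim\mathfrak B$.
\end{proof}

\section{Transport of the count}\label{sec:transport}

Put $A=\CC[[t]]$. A \emph{smoothing} of $(C,E)$ is a flat projective deformation $(\mathcal C,\mathcal E)$ over $A$ whose generic curve is smooth. We allow $C$ itself to be smooth. The surface $\mathcal C$ is normal, because $C$ is reduced.

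Let $\sigma$ be a reduction on the generic fibre. The closure of its image in $\mathcal E/P$ maps isomorphically to $\mathcal C$ away from finitely many points of $C$. As a cycle, its special fibre is thus $\tilde\sigma(Y)+\sum_xB_x$. Here $\tilde\sigma$ is a reduction of $\nu^*E$, and the bubble $B_x$ is an effective one-cycle in the fibre over $x$. Put $a_x=c_1(B_x)\ge0$. Conservation of degree gives
\begin{equation}\label{eq:degree}
 \chi(T_{\tilde\sigma})=D(\sigma)+n\delta-\sum_xa_x .
\end{equation}
If all $a_x$ vanish, then $\sigma$ extends to $\mathcal C$ by Zariski's main theorem. Consider the following condition on $(C,E)$.
\begin{itemize}
\item[(V)] In every smoothing, every reduction on the generic fibre with $D\le0$ extends to $\mathcal C$.
\end{itemize}

\begin{proposition}\label{prop:transport}
Suppose that $E$ is as in Lemma~\ref{lem:general}(b) and satisfies \textup{(V)}. In any family of pairs through $(C,E)$, every nearby pair with smooth curve has the same number of critical reductions of each class as $(C,E)$.
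\end{proposition}
\begin{proof}
Let $M\to S$ be as in Lemma~\ref{lem:general}(a), and let $s_0$ be the given point. After passing to an \'etale neighbourhood of $s_0$, the points of $M_{s_0}$ extend to disjoint open and closed sections. Let $M'$ be their complement.

Suppose that $s_0$ lies in the closure of the set of $s$ with $C_s$ smooth and $M'_s\ne\emptyset$. Then there is an arc $\Spec A\to S$ centred at $s_0$, with smooth generic curve, whose generic point lifts to $M'$. By (V) the lift extends to $M$, and hence to the closed subset $M'$. This contradicts $M'_{s_0}=\emptyset$.
\end{proof}

\begin{corollary}\label{cor:count}
\begin{enumerate}
\item[(a)] On a smooth curve, the number of critical reductions of class $\gamma$ of a general bundle of the corresponding type depends only on $\gamma$ and $g$. In particular $m(\tau,g)$ is well defined.
\item[(b)] If $C$ is locally planar and a general bundle on $C$ satisfies \textup{(V)}, then it has $m(\tau,g)$ critical reductions.
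\end{enumerate}
\end{corollary}
\begin{proof}
A general bundle on a smooth curve satisfies (V), by \eqref{eq:degree} and Lemma~\ref{lem:general}(b). Apply Proposition~\ref{prop:transport} to smooth charts of the relative stack $\Bun_G$. For (a) use a connected family containing two given smooth curves, and for (b) use a family smoothing $C$.
\end{proof}

\section{The local estimate}\label{sec:local}

In this section $X$ is an irreducible Hermitian symmetric space and $H=\operatorname{Aut}(X)^\circ$. A cocharacter $\lambda$ of the simple adjoint group $H$ grades its Lie algebra as $\fh=\fn^-\oplus\mathfrak l\oplus\fn$, with weights $-1,0,1$. The stabilizer of a base point $o$ has Lie algebra $\fn^-\oplus\mathfrak l$. We identify the abelian algebra $\fn$ with $\exp\fn$ and with the big cell $U=\exp(\fn)o$. Then $\Delta=X\setminus U$ is a prime divisor of degree one on lines, and $-K_X\sim\iota\Delta$ for an integer $\iota$.

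Let $\alpha$ be the simple root in $\fn$, with root vector $e_\alpha$. Let $L$ be the Levi subgroup and $\kappa$ the Killing form. Evaluating $-K_X$ on the line $\overline{\exp(\CC e_\alpha)o}$ gives
\begin{equation}\label{eq:index}
 \iota=\operatorname{tr}(\operatorname{ad}\alpha^\vee|_{\fn})
 =\tfrac12\kappa(\lambda,\alpha^\vee)=\tfrac14\kappa(\alpha^\vee,\alpha^\vee).
\end{equation}
Translating this line by $\exp(\fn)L$ defines a smooth map $\fn\times L\times\PP^1\to X$, given over $U$ by $(w,l,z)\mapsto w+z\operatorname{Ad}(l)e_\alpha$. Hence, along a dense open subset $\Delta^\circ\subset\Delta$, the coordinate $U\to\fn$ has a simple pole with leading coefficient in the cone $L\cdot e_\alpha$.

\subsection{Framed bundles from local cohomology}

Write $\PP^2=\mathbb A^2\cup\ell_\infty$, with coordinates $u,v$ on $\mathbb A^2$. For a finite subset $\Gamma\subset\mathbb A^2$ we have
\[
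 H^1(\PP^2\setminus\Gamma,\cO(-\ell_\infty))=H^2_\Gamma(\cO),
\]
since $\cO(-1)$ has no cohomology. A class $\xi\in\fn\otimes H^2_\Gamma(\cO)$ thus defines an $\fn$-torsor on $\PP^2\setminus\Gamma$ that is \emph{framed}, that is, trivialized on $\ell_\infty$. The associated vector bundle with fibre $\fh$ has a reflexive, hence locally free, extension $\cV_\xi$ to $\PP^2$. Put
\[
 c(\xi)=c_2(\cV_\xi).
\]

The filtration $\fn\subset\mathfrak l\oplus\fn\subset\fh$ induces a saturated filtration of $\cV_\xi$. Its graded pieces have finite colength in trivial bundles, and $c(\xi)$ is the total colength. So $c(\xi)$ is a sum of local terms over $\Gamma$.

The class $e_\alpha\otimes[1/uv]$ is induced, through the $\mathrm{SL}_2$ attached to $\alpha$, from the locally free extension $0\to\cO\to\mathcal W\to\mathcal I_0\to0$, which has $c_2(\mathcal W)=1$. Using \eqref{eq:index} we get
\begin{equation}\label{eq:one}
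 c(w\otimes[1/uv])=\tfrac12\kappa(\alpha^\vee,\alpha^\vee)=2\iota
 \qquad(w\in L\cdot e_\alpha).
\end{equation}

\begin{lemma}\label{lem:dvr}
Let $A'$ be a discrete valuation ring containing $\CC$, let $\Gamma\subset\mathbb A^2_{A'}$ be finite over $A'$, and let $\xi\in\fn\otimes H^2_\Gamma(\cO)$. The associated bundle extends to a flat family of framed torsion-free sheaves on $\PP^2_{A'}$. The special and generic fibres of $\xi$ satisfy $c(\xi_0)\le c(\xi_\eta)$.
\end{lemma}
\begin{proof}
The reflexive extension $\cV$ is flat over $A'$. It has depth at least two at closed points, so $\cV_0$ is torsion-free. Its double dual is $\cV_{\xi_0}$, whence $c(\xi_0)\le c_2(\cV_0)=c(\xi_\eta)$.
\end{proof}

\begin{proposition}\label{prop:isotropic}
Let $W$ be an irreducible locally closed subvariety of a finite-dimensional subspace of $\fn\otimes H^2_0(\cO)$, with $0\notin W$. Then $c(\xi)$ has a constant value $c$ on a dense open subset of $W$, and
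\[
 \dim W\le c/2-1.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: a family of framed bundles.}
Let $T=W\times\mathbb A^1$ parametrize the translates of the classes in $W$ to the points of the line $u=0$. We freely shrink $T$, and may assume it smooth. The reflexive extension of the associated bundle to $\PP^2\times T$ is locally free outside codimension three. After shrinking, it is therefore a family of the framed bundles $\cV_\xi$, and $c$ is constant. Since $\mathrm{GL}(\fh)/H$ is affine, the reduction of structure group to $H$ extends across codimension two. So this is a family of framed $H$-bundles.

Let $\mathcal M$ be the moduli space of framed torsion-free sheaves of rank $\dim\fh$ with $c_2=c$. It is a smooth fine moduli space with tangent spaces $\Ext^1(\mathcal F,\mathcal F(-1))$, and the other groups $\Ext^i(\mathcal F,\mathcal F(-1))$ vanish \cite[\S2]{NY05}. We obtain a morphism $j:T\to\mathcal M$. Its differential at $\xi$ takes values in the direct summand
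\[
 H^1(\cV_\xi(-1))\subset H^1(\mathcal End(\cV_\xi)(-1))
\]
coming from $\fh\subset\End\fh$. This summand has dimension $c$ by Riemann--Roch.

\smallskip\noindent\emph{Step 2: $j$ is injective.}
A homomorphism between framed bundles that vanishes on $\ell_\infty$ is zero. Apply this to the steps of the filtrations and the double duals of their quotients. It follows that a framed isomorphism $\cV_\xi\simeq\cV_{\xi'}$ preserves the filtrations and is the identity on their graded pieces. Off the supports of $\xi$ and $\xi'$, the two framed extensions of $\mathfrak l\otimes\cO$ by $\fn\otimes\cO$ are then equal. As $\fn\to\Hom(\mathfrak l,\fn)$ is injective, $\xi=\xi'$. Hence $dj$ is injective at a general point.

\smallskip\noindent\emph{Step 3: the symplectic form.}
For $\mathcal F\in\mathcal M$ the natural map
\[
 \Ext^1(\mathcal F,\mathcal F(-2\ell_\infty))\to\Ext^1(\mathcal F,\mathcal F(-\ell_\infty))
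\]
is bijective, because $\mathcal F$ is trivial on $\ell_\infty$. The form $du\wedge dv$ identifies $K_{\PP^2}$ with $\cO(-3\ell_\infty)$, so these two spaces are Serre dual. By cohomology and base change this defines a regular bilinear form $\omega$ on $T_{\mathcal M}$. It is nondegenerate on $H^1(\cV_\xi(-1))$, because the Killing form is nondegenerate. It is invariant under change of framing, and rescaling $u$ acts on it with weight $\pm1$.

\smallskip\noindent\emph{Step 4: $j^*\omega=0$.}
For $t\ne0$, let $\rho_t$ be the rescaling of $u$ that multiplies $\omega$ by $t^{-1}$, followed by the change of framing, given by a power of $\lambda(t)$, that multiplies classes $\xi$ by $t^q$. Then $\rho_t(\cV_\xi)=\cV_{\xi_t}$, where $\xi_t$ has the same support as $\xi$. For $q$ large, $\xi_t$ is polynomial in $t$.

Apply Lemma~\ref{lem:dvr} to the local ring of $\mathbb A^1\times T$ along $t=0$. It shows that $(t,\xi)\mapsto\rho_t(j(\xi))$ extends over the generic point of this divisor. On vectors tangent to $T$, the pullback of $\omega$ is $t^{-1}j^*\omega$. This must be regular along $t=0$, so $j^*\omega=0$.

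The image of $dj$ is thus isotropic for a nondegenerate form on a space of dimension $c$. Hence $\dim W+1\le c/2$.
\end{proof}

\subsection{Jets with a bubble of given degree}

Let $x\in C$ be a planar singular point. Fix a presentation $R=\widehat\cO_{C,x}=\CC[[u,v]]/(f)$, and let $\bar R$ be the normalization and $\mathfrak c$ the conductor. On the punctured spectrum of $\CC[[u,v]]$, the coboundary of $0\to\cO\xrightarrow{f}\cO\to\cO/(f)\to0$ gives an injective module homomorphism
\[
 \partial:\bar R/R\hookrightarrow H^2_0(\cO).
\]
So we have a linear map $\partial$ of rank $n\delta_x$ from $U(\bar R/\mathfrak c)=\fn\otimes\bar R/\mathfrak c$ to $\fn\otimes H^2_0(\cO)$.

For $a\ge0$, let $\Omega_a\subset U(\bar R/\mathfrak c)$ be the closure of $\{\phi:c(\partial\phi)\le2a\}$. Put
\[
 W_x(a)=\{\phi\in X(\bar R/\mathfrak c):\ h\phi\in\Omega_a
 \text{ for all $h\in H$ with }h\phi\in U(\bar R/\mathfrak c)\}.
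\]
This set is closed, and membership may be tested on a Zariski dense set of $h$. The translates of $U(\bar R/\mathfrak c)$ cover $X(\bar R/\mathfrak c)$, so Proposition~\ref{prop:isotropic} gives
\begin{equation}\label{eq:codim}
 \codim W_x(0)\ge n\delta_x,\qquad
 \codim W_x(a)\ge n\delta_x-a+1\quad(a\ge1).
\end{equation}

\begin{proposition}\label{prop:bubble}
In the situation of \eqref{eq:degree}, the jet of $\tilde\sigma$ at $x$, in any trivialization of $E|_Z$, lies in $W_x(a_x)$.
\end{proposition}
\begin{proof}
Lift the trivialization to an \'etale neighbourhood of $x$ in $\mathcal C$. There $\sigma$ becomes a rational map to $X$. Let $\phi$ be its translate by a general $h\in H(\CC)$. Then $\Delta$ contains no component of $hB_x$ and none of the points $h\tilde\sigma(y)$ with $\nu(y)=x$. By Kleiman's theorem \cite{Kle74}, on the generic fibre $\phi$ meets $\Delta$ transversally and only in $\Delta^\circ$. Here we use that $H(\CC)$ remains Zariski dense after extension of the base field.

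By flatness, $\widehat\cO_{\mathcal C,x}=A[[u,v]]/(F)$ for a lift $F$ of $f$. In its spectrum let $\Gamma=\phi^{-1}(\Delta)\cup\{x\}$. This closed subset is finite over $A$, so we may regard it as a closed subset of $\mathbb A^2_A$. On the normalized graph of $\phi$, the pullback of $\Delta$ is finite and flat over $A$, and it meets the special fibre only along the bubble. Hence the geometric generic fibre of $\Gamma$ consists of $\Delta\cdot B_x=a_x/\iota$ points.

Off $\Gamma$, the map $\phi$ is an $\fn$-valued function. Its coboundary for multiplication by $F$ is a class $\xi\in\fn\otimes H^2_\Gamma(\cO)$. By excision this group is the same for $A[[u,v]]$ and for $A[u,v]$. The special fibre of $\xi$ is $\partial(h\tilde\sigma)$.

At a point of the geometric generic fibre of $\Gamma$, choose a local parameter $z$ on the curve. The polar part of $\phi$ is $w/z$ with $w\in L\cdot e_\alpha$, so the local component of $\xi$ is $w\otimes[1/Fz]$. By Lemma~\ref{lem:dvr} and \eqref{eq:one},
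\[
 c(\partial(h\tilde\sigma))\le c(\xi_\eta)=2\iota\cdot a_x/\iota=2a_x.\qedhere
\]
\end{proof}

\section{Hermitian symmetric spaces}\label{sec:hermitian}

\begin{proposition}\label{prop:nobubble}
Let $X$ be irreducible Hermitian symmetric, let $C$ be locally planar, and let $E\in\mathfrak B$ be general. Let $\tilde\sigma$ be a reduction of $\nu^*E$, and let $a_x\ge0$ be integers indexed by the points of $C$, almost all zero. Suppose that the jet of $\tilde\sigma$ lies in $W_x(a_x)$ at each singular point, and that
\[
 \chi(T_{\tilde\sigma})\le n\delta-\textstyle\sum_xa_x.
\]
Then every $a_x$ is zero.
\end{proposition}
\begin{proof}
Since $\nu^*E$ is general, $\chi(T_{\tilde\sigma})\ge0$, so $\sum a_x\le n\delta$. This leaves finitely many possibilities for the integer $j=n\delta-\sum a_x$ and for the product $W$ of the sets $W_x(a_x)$ over the singular points. If some $a_x$ is positive, whether $x$ is smooth or singular, then \eqref{eq:codim} gives $\codim W>j$. Lemma~\ref{lem:jets} excludes each of these cases.
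\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Lemma~\ref{lem:general}(b) only the number is in question, and by the product rule we may take $X$ irreducible. Formula \eqref{eq:degree} and Propositions~\ref{prop:bubble} and~\ref{prop:nobubble} show that a general bundle satisfies (V). Now apply Corollary~\ref{cor:count}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quot}]
Let $F\subset E$ be saturated, of degree $e=\chi(F)-k\chi(\cO_C)$. Then $F=E\cap\nu_*\widetilde F$ for a subbundle $\widetilde F\subset\nu^*E$, which is a reduction $\tilde\sigma$. At a singular point $x$, choose any translate of the big cell containing its jet. Then $\widetilde F$ is the graph of a matrix $\phi:\bar R^k\to\bar R^{r-k}$, and the completed stalk of $F$ is
\[
 \ker\bigl(\phi:R^k\to(\bar R/R)^{r-k}\bigr).
\]
Let $l_x$ be its colength in $R^k$. The colength of $F$ in $\nu_*\widetilde F$ at $x$ is $k\delta_x+l_x$. So $l_x$ does not depend on the cell, and
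\[
 e=\deg\widetilde F-\sum l_x,\qquad \chi(T_{\tilde\sigma})=D_e+n\delta-r\sum l_x.
\]
In the standard representation, $\partial\phi$ defines a rank-$r$ bundle $\mathcal W$ on $\PP^2$. It is an extension of $\ker(\partial\phi:\cO^k\to H^2_0(\cO)^{r-k})$ by $\cO^{r-k}$. Thus $c_2(\mathcal W)=l_x$ and $c(\partial\phi)=c_2(\mathcal End\,\mathcal W)=2rl_x$. The jet therefore lies in $W_x(rl_x)$.

If $D_e\le0$, Proposition~\ref{prop:nobubble} gives $l_x=0$ for all $x$. Then each $\phi$ has entries in $R$, so $F$ is a subbundle. It is regular and $D_e=0$, by Lemma~\ref{lem:general}(b). An unsaturated subsheaf with $D_e\le0$ cannot occur, as its saturation would have $D<0$. Theorem~\ref{thm:count} and \cite[Theorem~4.2]{Hol04} give the number.

The bound $D_e\ge0$ was just proved for all $r,d,k$. For $C$ integral and $g\ge2$, it shows that general bundles of every rank and degree are stable. The map $\Bun_P\to\Bun_{\mathrm{GL}_k}\times\Bun_{\mathrm{GL}_{r-k}}$ is smooth, so the locus where $F$ or $E/F$ is not stable is closed and nowhere dense in $\Bun_P$. In the critical degree its dimension is less than $\dim\Bun_G$, so a general $E$ avoids its image.
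\end{proof}

\begin{remark}[Planarity is needed]\label{rem:axes}
Glue three points of $\PP^1$ to a singularity formed by the coordinate axes of $\mathbb A^3$, so that $g=2$. A general bundle of rank two and degree one has $\nu^*E=\cO\oplus\cO(1)$. Its critical line subbundles are given by nowhere vanishing sections of $\nu^*E$ whose three values are proportional. They are isolated points of the intersection of a plane with the cubic threefold $\PP^1\times\PP^2\subset\PP^5$. Hence there are at most three, whereas $2^g=4$.
\end{remark}

\section{Rational curves through general points}\label{sec:rational}

From now on $G$ is simple. For Hermitian symmetric $X$, a power of the point class in quantum cohomology is a monomial in the quantum parameters \cite{CMP09}. We need a converse.

\begin{proposition}\label{prop:rational}
There are an integer $b\ge2$ and a map $\phi:\PP^1\to X$, of some class $\beta_0$, with $\phi^*T_X\simeq\cO(b)^n$. If $X$ is not Hermitian symmetric, there is also a map $\phi_0:\PP^1\to X$, of some class $\beta_1$, with
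\[
 H^1(\phi_0^*T_X(-b))=0,\qquad c_1(\beta_1)<nb.
\]
\end{proposition}
\begin{proof}
We work in the small quantum cohomology ring with all quantum parameters set to $1$. Its structure constants in the Schubert basis are nonnegative, and a product of two Schubert classes is never zero \cite[Theorem~9.1]{FW04}. Let $\pt$ be the point class.

\smallskip\noindent\emph{Step 1: the unit occurs in a power of $\pt$.}
By the symmetry of three-point invariants, multiplication by the sum of all Schubert classes has a strictly positive matrix. Its left and right Perron--Frobenius eigenvectors are also eigenvectors of multiplication by $\pt$. After rescaling, the latter is therefore a stochastic matrix with a strictly positive stationary distribution. Every state of such a Markov chain is recurrent. So $1$ occurs in $\pt^{\star b}$ for some $b\ge2$.

Fix $b+1$ general points of $\PP^1$. The coefficient of a Schubert class of codimension $i$ in $\pt^{\star b}$ counts maps $\PP^1\to X$ of anticanonical degree $nb-i$ that send them to $b$ general points of $X$ and into a general translate of the dual Schubert variety \cite[\S10]{FP97}. If the coefficient is nonzero, evaluation at the first $b$ points is dominant. By generic smoothness some such map then has $H^1(\phi^*T_X(-b))=0$. For $i=0$ the same holds with $b+1$ in place of $b$, which forces $\phi^*T_X\simeq\cO(b)^n$.

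It remains to show that $X$ is Hermitian symmetric if $\pt^{\star b}$ is a multiple of $1$. In that case multiplication by $\pt$ is a nonnegative matrix with a nonnegative inverse. It therefore sends each Schubert class to a multiple of a single Schubert class.

\smallskip\noindent\emph{Step 2: products with divisors.}
Let $\alpha$ be a simple root outside the Levi subgroup of $P$, with Schubert divisor $D_\alpha$. The quantum Chevalley formula \cite[Theorem~10.1]{FW04} gives
\[
 D_\alpha\star\pt=\sum_\gamma\langle\omega_\alpha,\gamma^\vee\rangle[X_{s_\gamma}].
\]
The sum is over the roots $\gamma$ of the unipotent radical with $\dim X_{s_\gamma}=c_1(\gamma^\vee)-1$. The term indexed by $\gamma$ comes from curves of class $\gamma^\vee$, and distinct roots give distinct Schubert varieties.

The highest root $\theta$ occurs, since $\langle\gamma,\theta^\vee\rangle\in\{0,1\}$ for all positive $\gamma\ne\theta$. A root of class $\alpha^\vee$ also occurs, since the lines of that class through a point sweep out a variety of dimension $c_1(\alpha^\vee)-1$. Hence $\theta^\vee=\alpha^\vee$ in $H_2(X)$. So $P$ is maximal and $\alpha^\vee$ has coefficient one in $\theta^\vee$.

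The varieties $C_l/P_1$, $B_l/P_l$ and $G_2/P_1$ are Hermitian symmetric. The tables of root systems therefore leave two cases to exclude: $F_4/P_4$, and the symplectic Grassmannians $\mathrm{IG}(k,2l)$ with $1<k<l$.

\smallskip\noindent\emph{Step 3: the two remaining cases.}
The variety $F_4/P_4$ has dimension $15$, index $11$ and $24$ Schubert classes. Its ring is graded by $\mathbb Z/11$. An invertible element of degree $15$ would make all graded pieces isomorphic, but $11\nmid24$.

On $\mathrm{IG}(k,2l)$, let $\sigma_2$ be the special Schubert class of subspaces meeting a fixed coisotropic subspace $F$ of dimension $2l-k-1$ \cite[\S1]{BKT09}. The lines through a general point $V_0$ are given by the pairs $V'\subset V_0\subset V''\subset V'^\perp$ with $\dim V'=k-1$ and $\dim V''=k+1$. The degree-one part of $\sigma_2\star\pt$ is swept out by those with $V''\subset V_0+F$.

Move the hyperplane $V_0+F$ to $w^\perp$, where $0\ne w\in V_0$. This divisor in the variety of lines splits into the two components $V''\subset V_0^\perp$ and $w\in V'$. They sweep out distinct irreducible subvarieties stable under a Borel subgroup, that is, distinct Schubert varieties. So $\sigma_2\star\pt$ has at least two terms.
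\end{proof}

\section{Plane bubbles of small degree}\label{sec:flexible}

Assume from now on that $X$ is not Hermitian symmetric. Let $\Sigma$ be $\PP^2$ or $\PP^1\times\PP^1$, with $\cO(1)$ meaning $\cO(1,1)$ in the second case.

\begin{definition}
Let $B\subset\Sigma$ be a nodal curve and $\psi:B\to X$ a map. Let $\cN$ be the normal bundle of its graph in $\Sigma\times X$, an extension of $\cO_B(B)$ by $\psi^*T_X$. The pair $(B,\psi)$ is \emph{flexible} if $H^1(\cN(-1))=0$. Its \emph{cost} is $\deg\psi^*T_X$.
\end{definition}

For a flexible pair, $H^1(\cN)=0$ and $H^0(\cN)$ surjects onto the restriction of $\cN$ to any finite hyperplane section. In particular $\cN$ is globally generated. Two consequences follow.
\begin{itemize}
\item[(F1)] The pair is unobstructed, and deforms to a flexible pair with $B$ smooth.
\item[(F2)] If $\ell\in|\cO(1)|$ meets $B$ transversally, the map sending a deformation to its points of intersection with $\ell\times X$ is a submersion.
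\end{itemize}

\begin{lemma}[The grid]\label{lem:grid}
There is $\varepsilon>0$ such that, for every positive multiple $p$ of $(n+2)b$, there is a flexible pair of bidegree $(p,p)$ and cost $(n-\varepsilon)p^2$.
\end{lemma}
\begin{proof}
Fix distinct $z_1,\dots,z_b\in\PP^1$ and general $y_1,\dots,y_b\in X$. By Proposition~\ref{prop:rational} there are maps $\phi_0,\dots,\phi_{n+1}$ with $\phi_j(z_i)=y_i$, where $\phi_0$ is as in that proposition and $\phi_j^*T_X\simeq\cO(b)^n$ for $j\ge1$. Since $H^1(\phi_j^*T_X(-b-1))=0$ for $j\ge1$, these maps can be chosen with general derivatives at $z_1$. We may thus assume that the vectors $(\partial_z,\phi_j'(z_1))$, $1\le j\le n+1$, form a basis of $T_{z_1}\PP^1\oplus T_{y_1}X$.

Let $B$ be the union of distinct lines $A_j=\{w_j\}\times\PP^1$, $0\le j\le n+1$, and the lines $L_i=\PP^1\times\{z_i\}$. Let $\psi$ equal $\phi_j$ on $A_j$ and the constant $y_i$ on $L_i$. The restriction of $\cN$ to a component is obtained from the normal bundle of that component by allowing a simple pole at each node, in the direction of the other branch \cite[Lemma~2.6]{GHS03}. Hence
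\[
 \cN|_{A_j}\simeq\cO(b)\oplus\phi_j^*T_X,\qquad
 \cN|_{L_i}\supset\cO^{n+1},\qquad \cN|_{L_1}\supset\cO(1)^{n+1},
\]
and the inclusions have torsion cokernels.

Order the components as
\[
 L_2,\dots,L_b,\quad A_0,\quad L_1,\quad A_1,\dots,A_{n+1}.
\]
Then $\cN(-1)$ is filtered by its restrictions to the components, each twisted down by its nodes with earlier components. The graded pieces are
\[
 \cN|_{L_i}(-1)\ \ (i\ge2),\qquad \cN|_{A_0}(-b),\qquad
 \cN|_{L_1}(-2),\qquad \cN|_{A_j}(-b-1)\ \ (j\ge1).
\]
None has $H^1$, so the pair is flexible. Its cost $(n+1)nb+c_1(\beta_1)$ is less than $n(n+2)b$. Write it as $(n-\varepsilon)(n+2)b$.

Finally, pull back by a product $\pi$ of two general self-maps of $\PP^1$, of degrees $p/(n+2)$ and $p/b$. The normal bundle pulls back, and $\pi_*\cO(-1,-1)$ is a sum of copies of $\cO(-1,-1)$. So the new pair is flexible, and its cost is $(n-\varepsilon)p^2$.
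\end{proof}

The next lemma uses a degeneration of the plane of the kind introduced by Ran \cite{Ran89}.

\begin{lemma}[Doubling]\label{lem:double}
Suppose there are a flexible pair of bidegree $(p,p)$ and cost $c'$, and a flexible plane pair of degree $p$ and cost $c''$. Then there is a flexible plane pair of degree $2p$ and cost $c'+2c''$.
\end{lemma}
\begin{proof}
By (F1) we may take both curves smooth. Blow up $\PP^2\times\mathbb A^1$ at two points over $0$. The special fibre consists of a twice blown-up plane $\Sigma'$ and two planes, attached along the exceptional curves $\ell_1,\ell_2\subset\Sigma'$.

The surface $\Sigma'$ is also the blow-up of $\PP^1\times\PP^1$ at a general point, and $\ell_1,\ell_2$ come from the two rulings through that point. We may thus regard the curve $B'$ of bidegree $(p,p)$ as lying in $\Sigma'$. Both $\cO(\ell_1+\ell_2)$ and the pullback $\mathcal H$ of $\cO_{\PP^2}(1)$ restrict to $\cO(1,1)$ on $B'$.

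By (F2) we may assume that the graph over $B'$ meets each $\ell_i\times X$ in $p$ general points. By (F2) again, the $i$th plane contains a flexible pair $B''_i$ of cost $c''$ whose graph meets $\ell_i\times X$ in the same points. The union of the three graphs is a local complete intersection in the special fibre times $X$. Its normal bundle $\cN$ restricts to the normal bundles $\cN'$ and $\cN''_i$ of the three pieces. The sequence
\[
 0\to\cN''_1(-1)\oplus\cN''_2(-1)\to\cN\otimes\mathcal H^{-1}\to\cN'(-1)\to0
\]
and its twist by $\mathcal H$ give $H^1(\cN\otimes\mathcal H^{-1})=H^1(\cN)=0$.

The relative Hilbert scheme is therefore smooth over $\mathbb A^1$ at this curve. A nearby member in $\PP^2\times X$ is a graph over a nodal curve of degree $2p$, and it is flexible by semicontinuity.
\end{proof}

\begin{proposition}\label{prop:cheap}
Given positive integers $s$ and $K$, there is a flexible pair $(B,\psi)$ with $B$ a smooth plane curve of degree $p$ divisible by $2s$, and with cost at most $n\binom p2-K$.
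\end{proposition}
\begin{proof}
Take a smooth plane curve of degree $p_0=2s(n+2)b$. Composing a map of large degree to $\PP^1$ with the map $\phi$ of Proposition~\ref{prop:rational} gives a flexible pair. By Lemmas~\ref{lem:grid} and~\ref{lem:double}, there are flexible plane pairs of all degrees $p=2^ip_0$, whose costs satisfy $c_{2p}=(n-\varepsilon)p^2+2c_p$. Thus $c_p=(n-\varepsilon)p^2/2+O(p)$. Take $i$ large and apply (F1).
\end{proof}

\section{The drop in the count}\label{sec:drop}

\subsection{Classes that contribute}

A bubble lowers the count only if it occurs in a class that contributes to $m(\tau,g)$. Let $\Lambda$ be the set of pairs $(\gamma,g-1)$, with $g\ge2$, such that some bundle on a smooth curve of genus $g$ has a regular reduction of class $\gamma$. By Lemma~\ref{lem:general}(a) and Corollary~\ref{cor:count}(a), the same is then true for a general bundle of that type on every such curve. The set $\Lambda$ lies in the group
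\[
 \Pi=\{(\gamma,k)\in\pi_1(P)\oplus\mathbb Z:\ c_1(\gamma)=nk\}.
\]
Put $\eta=(\beta_0,b)$. The next two lemmas hold for every flag variety of a simple group.

\begin{lemma}\label{lem:noroom}
Suppose that a bundle of type $\tau$ on a smooth curve has $m(\tau,g)$ regular reductions. Then it has no further reduction whose class $\gamma$ satisfies $(\gamma,g-1)\in\Lambda$.
\end{lemma}
\begin{proof}
The component of $\Bun_P$ of class $\gamma$ is irreducible, so its regular locus is dense. A further reduction could thus be deformed, together with the bundle, to a regular one. The given regular reductions would persist and stay distinct from it. By semicontinuity, a general bundle would have more than $m(\tau,g)$ critical reductions.
\end{proof}

\begin{lemma}\label{lem:span}
The set $\Lambda$ contains $\eta$, $\Lambda+\eta$ and $\Lambda+\Lambda+\eta$. It spans $\Pi_{\mathbb Q}$.
\end{lemma}
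\begin{proof}
Take one or two smooth curves carrying $P$-bundles with acyclic $T_\sigma$. Attach the rational curve of class $\beta_0$ to them at $b+1$ points in all, so that the union is connected, and glue the $P$-bundles. Since $\cO(-1)^n$ is acyclic, the new $T_\sigma$ is acyclic. It stays so when the curve and the bundle are smoothed. This proves the two inclusions.

To obtain $\eta$, start instead from an elliptic curve. Give it the $P$-bundle induced from a nontorsion line bundle of degree zero by a regular cocharacter; its $T_\sigma$ is acyclic. In particular $\Lambda+\eta$ is a semigroup contained in $\Lambda$, with the same span.

We prove the last assertion by induction on the Picard number $\rho=\dim\Pi_{\mathbb Q}$. The case $\rho=1$ is clear. For $\rho\ge2$, consider the smallest subtree of the Dynkin diagram containing the nodes that define $P$. Let $P_1,P_2\supset P$ be the maximal parabolic subgroups given by two of its leaves. Then $P_i/P$ is a flag variety of Picard number $\rho-1$ for a simple quotient $G'_i$ of $P_i$. Let $\Pi_i\subset\Pi_{\mathbb Q}$ be the hyperplane on which the induced reduction to $P_i$ is critical.

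We claim that $\Lambda\cap\Pi_i$ spans $\Pi_i$. Let $(\gamma',k)$ be a sufficiently divisible multiple of an element of the semigroup for $P_i/P$. Then $\gamma'$ has trivial type in $\pi_1(G'_i)$. Using a multiple of the element $\eta$ for $G/P_i$, we find on a curve of genus $k+1$ a $P_i$-bundle that is a regular reduction and induces a $G'_i$-bundle of trivial type. We may take it general. The induced bundle is then general, so it has a regular reduction of class $\gamma'$. For the resulting $P$-bundle, $T_\sigma$ is an extension of two acyclic bundles. We obtain an element of $\Lambda\cap\Pi_i$ that maps to $(\gamma',k)$. By induction these images span a space of dimension $\rho-1$, which proves the claim.

It remains to see that $\Pi_1\ne\Pi_2$. Otherwise there is a regular $\sigma$, in genus $g\ge2$, whose class lies in both. Let $K_i\subset T_\sigma$ be the subbundle associated with $\fp_i/\fp$. Being acyclic, $T_\sigma$ is semistable of slope $g-1$. Since $\chi(K_i)=0$, so are $K_1$, $K_2$ and $T_\sigma/(K_1+K_2)$. The bundle $K_1\otimes K_2$ is semistable of slope $2g-2>g-1$. Hence the map
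\[
 K_1\otimes K_2\to T_\sigma/(K_1+K_2)
\]
induced by the Lie bracket vanishes, and $\fp_1+\fp_2$ is a subalgebra. But it strictly contains the maximal subalgebra $\fp_1$ and misses the lowest root space. This is a contradiction.
\end{proof}

\subsection{Gluing in the bubble}

\begin{proof}[Proof of Theorem~\ref{thm:drop}]
\emph{Step 1: choice of the bubble and of $\mu$.}
Let $\Lambda^\circ$ be the semigroup of all $(\gamma,k)\in\Lambda+\eta$ with $\gamma\in H_2(X,\mathbb Z)$ and $b\mid k$. By Lemma~\ref{lem:span}, the group it generates contains $s\Pi$ for some $s\ge1$. Fix a Schubert curve class $\beta'$ and put $s'=s\,c_1(\beta')$.

By Proposition~\ref{prop:cheap}, choose a flexible pair $(B,\psi)$ of degree $p$ and class $\beta$ such that $s'$ divides $\delta_0=\binom p2$ and $n\delta_0-c_1(\beta)$ is large. Round up the coordinates of $\beta$ in the Schubert basis to multiples of $s'$, and then add a suitable multiple of $s\beta'$. This gives a class $\beta^+$ such that
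\[
 \beta^+-\beta\text{ is effective},\qquad c_1(\beta^+)=n\delta_0,\qquad(\beta^+,\delta_0)\in s\Pi.
\]
Write $(\beta^+,\delta_0)=\zeta_+-\zeta_-$ with $\zeta_\pm\in\Lambda^\circ$.

There are finitely many pairs $(\tau,\ g\bmod b)$. For each one represented in $\Lambda$, fix a representative $\zeta$. The elements $\zeta+\zeta_\pm+i\eta$ lie in $\Lambda$ for all $i\ge1$. Hence, whenever $g$ is large and $m(\tau,g)>0$, there is a class $\gamma$ of type $\tau$ with
\begin{equation}\label{eq:classes}
 (\gamma,g-1)\in\Lambda,\qquad(\gamma-\beta^+,g-\delta_0-1)\in\Lambda.
\end{equation}
An integral curve with a planar point of multiplicity at least $\mu$ has $g\ge\binom\mu2$. Choose $\mu>p$ so large that \eqref{eq:classes} applies to all such $g$.

\smallskip\noindent\emph{Step 2: reduction to an ordinary point.}
Choose coordinates in which $B$ is transverse to $\ell_\infty$, and let $f_p(u,v)$ be the leading form of its equation. Let $C$ be as in the theorem, and suppose that some bundle of type $\tau$ on $C$ has $m=m(\tau,g)$ regular reductions. We derive a contradiction.

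Add a small multiple of $f_p$ to the local equation at the point of large multiplicity, and then smooth all other singular points. The bundle and its regular reductions follow these deformations. We may thus assume that $C$ is integral with a single singular point $x$, of equation $f_p+f_{>p}=0$, where $f_{>p}$ has order greater than $p$. Its normalization $Y$ has genus $g-\delta_0$. We may also take the bundle $E$ general in its component of $\mathfrak B$.

\smallskip\noindent\emph{Step 3: a reduction with a bubble.}
Let $\mathbb F$ be the affine space of polynomials $F(u,v)$ with leading form $f_p$, and let $B_F$ be the projective curve defined by $F$. Let $M_B$ be the space of flexible pairs $(B_F,\psi)$ of class $\beta$ with $B_F$ smooth. It is nonempty. By (F2), evaluation at the $p$ points at infinity is a smooth map $M_B\to X^p$, of relative dimension
\[
 \chi(\cN(-1))=\chi(\psi^*T_X(-1))+\chi(\cO_B(p-1))=c_1(\beta)-n\delta_0+\dim\mathbb F.
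\]

By \eqref{eq:classes}, $\nu^*E$ has a regular reduction of class $\gamma-\beta^+$. Attach rational curves of total class $\beta^+-\beta$ in fibres. Since $T_X$ is globally generated, the vertical tangent bundle has no $H^1$ on the resulting comb. The comb therefore smooths to a reduction $\tilde\sigma$ of class $\gamma-\beta$ with $H^1(T_{\tilde\sigma})=0$. The space $M_Y$ of reductions of $\nu^*E$ is smooth at $\tilde\sigma$, of dimension $n\delta_0-c_1(\beta)$.

The branches at $x$ correspond to the points at infinity of $B_F$. The connected group $G(\widetilde Z)$ acts transitively on $X^p$ and $E\in\mathfrak B$ is general. So we may assume that the values of $\tilde\sigma$ on these branches are distinct and lie in the open image of $M_B$. Choose a matching point $(B_{F_0},\psi_0)\in M_B$. Then $\psi_0$ is nonconstant, and at $(\tilde\sigma,\psi_0)$ we have
\begin{equation}\label{eq:fibre}
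 \dim M_Y\times_{X^p}M_B=\dim\mathbb F.
\end{equation}

\smallskip\noindent\emph{Step 4: smoothing.}
Let $S$ be a small analytic neighbourhood of $(0,F_0)$ in $\mathbb A^1\times\mathbb F$. Extend the local deformation
\[
 t^pF(u/t,v/t)+f_{>p}(u,v)=0
\]
to a deformation of $(C,E)$ over $S$ that is constant along $t=0$. Blow up the ideal $(u,v,t)$ and pull back the bundle. We obtain a flat family whose fibre over $(0,F)$ is the nodal curve $Y\cup B_F$, with the trivial bundle on $B_F$. The fibres with $t\ne0$ are smooth.

The pair $(\tilde\sigma,\psi_0)$ is a reduction of class $\gamma$ on the fibre over $(0,F_0)$, so it has $D=0$. By the standard lower bound from deformation theory \cite[I.2.15]{Kol96}, the relative space of reductions has dimension at least $\dim S=\dim\mathbb F+1$ at this point. By \eqref{eq:fibre} it is not contained in $t=0$. Thus $(\tilde\sigma,\psi_0)$ is a limit of reductions of class $\gamma$ on smooth fibres.

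The $m$ regular reductions of $E$ also extend over $S$. Their limits on $Y\cup B_{F_0}$ are constant on $B_{F_0}$, so on nearby smooth fibres they differ from the reductions just found. Since $(\gamma,g-1)\in\Lambda$, this contradicts Lemma~\ref{lem:noroom}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
One direction is Theorem~\ref{thm:count}. Suppose that $X$ has a factor that is not Hermitian symmetric. Take $\tau=0$, and take $g-1$ large and divisible by the integer $b$ of each factor. By Lemma~\ref{lem:span}, every factor has a positive count on smooth curves of genus $g$. Let $C$ be an integral curve of genus $g$ whose only singularity is an ordinary planar point of large multiplicity. By Theorems~\ref{thm:count} and~\ref{thm:drop}, no factor has a larger count on $C$, and at least one has a smaller count. The product is therefore smaller.
\end{proof}

\end{document}
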